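# A short proof of the fractional heat content asymptotics in Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar proved that for $1\le\alpha\le2$ the fractional heat lost by a bounded non-characteristic $C^2$ domain in a Carnot group is asymptotic to $\mu_\alpha(t)$ times the horizontal perimeter, where $\mu_\alpha$ is the Euclidean rate. We give a short, elementary proof. The lost heat is the expected volume eroded from the domain by the range of one random path, and we compute this volume path by path in Euclidean normal coordinates. The same proof allows characteristic points and gives the remainder $O(t)$.

## 1. Introduction

Let $\mathbb G$ be a Carnot group. Choose a basis $X_1,\dots,X_N$ of left-invariant vector fields, adapted to the stratification, such that $X_1,\dots,X_m$ is an orthonormal basis of the first layer. Exponential coordinates identify $\mathbb G$ with $\mathbb R^N$, the identity with $0$, and Haar measure with Lebesgue measure. Put $\mathcal L=-\sum_{i\le m}X_i^2$.

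For a bounded open set $\Omega$, let $\mathcal L_\alpha^\Omega$ be the Friedrichs extension of $(\mathcal L^{\alpha/2},C_c^\infty(\Omega))$. The fractional heat content and the horizontal perimeter are
$$
Q(t)=\int_\Omega e^{-t\mathcal L^\Omega_\alpha}\mathbf 1_\Omega\,dx,
\qquad
|\partial\Omega|_H=\sup\Big\{\int_\Omega\sum_{i\le m}X_i\phi_i\,dx:\ \phi\in C_c^\infty(\mathbb G;\mathbb R^m),\ |\phi|\le1\Big\}.
$$
Let $Y$ be the symmetric stable process on $\mathbb R$ with $\mathbb Ee^{i\xi Y_t}=e^{-t|\xi|^\alpha}$, let $M=\sup_{s\le1}Y_s$, and set
$$
\mu_\alpha(t)=\begin{cases}t^{1/\alpha}\,\mathbb EM,&1<\alpha\le2,\\[2pt] \frac1\pi\, t\log(1/t),&\alpha=1.\end{cases}
$$

**Theorem.** *Let $\Omega\subset\mathbb G$ be a bounded open set with $C^2$ boundary, and let $1\le\alpha\le2$. Then, as $t\to0$,*
$$
|\Omega|-Q(t)=\mu_\alpha(t)\,|\partial\Omega|_H+O(t).
$$
*In particular, $(|\Omega|-Q(t))/\mu_\alpha(t)\to|\partial\Omega|_H$.*

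**Previous results.** In Euclidean space the limit is due to van den Berg and Davies [2] for $\alpha=2$, and van den Berg and Le Gall [3] found the next term. For $1\le\alpha<2$ it is due to Acuña Valverde [1] for intervals and to Park and Song [8] for $C^{1,1}$ sets. For $\alpha=2$ and smooth non-characteristic domains, higher-order expansions were obtained by Tyson and Wang [12] in the Heisenberg group and by Rizzi and Rossi [9] on sub-Riemannian manifolds.

Sarkar [10, Theorem 1.2] proved the limit for all Carnot groups and all $1\le\alpha\le2$, assuming that $\partial\Omega$ is $C^2$ and has no characteristic points. I know of no other proof. The later paper of Gordina, Luo, Pinamonti and Sarkar [6] treats $0<\alpha<1$ and refers to [10] for the present range.

**What is new.** The main contribution is the proof. In [10] the two bounds are proved by different methods:

- The lower bound uses an asymptotic theorem for an auxiliary functional of smooth functions, mollification, and lower semicontinuity of the variation.
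- The upper bound uses $C^2$ regularity of the Carnot–Carathéodory distance to the boundary, a sub-Riemannian coarea formula, and continuity of the perimeters of level sets.
- Both use Gaussian bounds for the hypoelliptic heat kernel and bounds for the density of the stable subordinator.

None of these tools is used here. One deterministic estimate, Lemma 1, gives both bounds at once, and Doob's inequality controls its error.

The conclusion is also stronger in two ways, both new as far as I know for non-abelian groups in this generality. First, characteristic points are allowed. For $\alpha=2$, this answers at first order the question in [9, §1.3] of whether the expansion survives on characteristic domains in the Heisenberg group. Second, the remainder is $O(t)$. This cannot be improved in general, as the Euclidean disc with $\alpha=2$ shows [3].

**Sources of the ideas.** Writing heat loss as an expected volume goes back to Spitzer's work on the Wiener sausage [11]. Lemma 1 is a quantitative group analogue of the formula of Kiderlen and Rataj [7], which expresses the first variation of a Euclidean dilation volume through a support function. Linearizing along the path to reach a one-dimensional supremum is also the starting point of [10]. Normal coordinates are a classical tool in the Euclidean problem.

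**Normalization.** Our $\mathcal L$ is that of [6], whereas [10] uses $\mathcal L/2$. This only replaces $t$ by $2^{-\alpha/2}t$, so the Theorem covers that convention with the rate $\mu_\alpha(2^{-\alpha/2}t)$. For $\alpha>1$ this is exactly the rate in [10], where the stable process is the first coordinate of the process on $\mathbb G$. For $\alpha=1$ it equals $\frac1{\sqrt2\,\pi}t\log(1/t)+O(t)$. The constant $1/\pi$ printed in [10] belongs to the normalization without the factor $1/2$.

## 2. Standard facts

We write $xz$ for the group product, and $z=(z',z'')\in\mathbb R^m\times\mathbb R^{N-m}$. In exponential coordinates the product is smooth, and
$$
(xz)'=x'+z',\qquad X_i(x)=\partial_{z_i}(xz)\big|_{z=0},\qquad X_i(0)=e_i .
$$
All norms, distances and normals below are **Euclidean**. The constants $C$, and those in $O(\cdot)$, depend only on $\mathbb G$ with its basis, on $\Omega$, and on $\alpha$.

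**Normal coordinates.** Let $\nu$ be the outer unit normal and $\sigma$ the surface measure of $\partial\Omega$. Let $d$ be the signed distance to $\partial\Omega$, with $\Omega=\{d>0\}$. Since $\partial\Omega$ is compact and $C^2$, there is $r_0\in(0,1]$ with the following two properties [5, §14.6].

First, the map $(p,r)\mapsto p-r\nu(p)$ parametrizes $\{0<d\le r_0\}$ bijectively by $\partial\Omega\times(0,r_0]$, with $d=r$ and
$$
dx=(1+O(r))\,dr\,d\sigma(p).\tag{1}
$$
Second, $d$ is $C^2$ on $\{|d|\le r_0\}$ with $\nabla d=-\nu$ on $\partial\Omega$. Hence
$$
d(p+v)=-\langle\nu(p),v\rangle+O(|v|^2)\qquad(p\in\partial\Omega,\ |v|\le r_0).\tag{2}
$$

**The perimeter.** Put $n(p)=(\langle X_i(p),\nu(p)\rangle)_{i\le m}\in\mathbb R^m$. The characteristic points are the zeros of $n$. The $X_i$ are divergence free, so $\int_\Omega\sum_{i\le m} X_i\phi_i\,dx=\int_{\partial\Omega}\langle\phi,n\rangle\,d\sigma$. Taking the supremum over $\phi$ gives
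$$
|\partial\Omega|_H=\int_{\partial\Omega}|n|\,d\sigma.\tag{3}
$$

**The process.** Let $W$ be Brownian motion in $\mathbb R^m$ with generator $\Delta$. Horizontal Brownian motion is the solution of
$$
dB=\sum_{i\le m}X_i(B)\circ dW^i,\qquad B_0=0,
$$
and it satisfies $B'=W$. Let $S$ be an independent subordinator with $\mathbb Ee^{-\lambda S_t}=e^{-t\lambda^{\alpha/2}}$, so that $S_t=t$ if $\alpha=2$. Put $Z_t=B_{S_t}$. The first coordinate of $Z$ is a copy of $Y$.

The process $xZ$ starts at $x$ and has generator $-\mathcal L^{\alpha/2}$. Killing it when it leaves $\Omega$ gives the semigroup $e^{-t\mathcal L_\alpha^\Omega}$, by the general theory of Dirichlet forms [4, Theorems 4.4.2 and 4.4.3]. This yields the usual representation, from which [6] and [10] also start:
$$
Q(t)=\int_\Omega\mathbb P(xK_t\subset\Omega)\,dx,\qquad K_t:=\{Z_s:0\le s\le t\}.\tag{4}
$$

## 3. Proof of the Theorem

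For a bounded set $K\subset\mathbb G$ containing $0$, define
$$
V(K)=\big|\{x\in\Omega:xK\not\subset\Omega\}\big|,\qquad
h_K(p)=\sup_{z\in K}\langle n(p),z'\rangle,\qquad
q(K)=\sup_{z\in K}\big(|z'|^2+|z''|\big).
$$
For arbitrary $K$, read the volume in $V(K)$ as outer measure.

**Lemma 1 (the eroded volume).** *For every such $K$,*
$$
\Big|V(K)-\int_{\partial\Omega}(h_K\wedge1)\,d\sigma\Big|\le C\,\big(q(K)\wedge1\big).
$$

*Proof.* Write $q(K)=\varepsilon^2$. The left side is at most $|\Omega|+\sigma(\partial\Omega)$, so it suffices to treat $\varepsilon$ below a small fixed constant. On $K$ we have $|z'|\le\varepsilon$ and $|z''|\le\varepsilon^2$, so Taylor's formula gives
$$
xz=x+\sum_{i\le m}z_iX_i(x)+O(\varepsilon^2)\qquad(x\in\overline\Omega,\ z\in K).
$$
Fix a constant $A$, independent of $K$, such that $|xz-x|\le A\varepsilon$ for these $x,z$, and $0\le h_K\le A\varepsilon$. We may assume $2A\varepsilon\le r_0$. Then $h_K\wedge1=h_K$.

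Call $x\in\Omega$ *lost* if $xK\not\subset\Omega$. A lost point is within $A\varepsilon$ of the boundary, so we need only consider $x=p-r\nu(p)$ with $0<r\le A\varepsilon$. For such a point $X_i(x)=X_i(p)+O(\varepsilon)$, and therefore
$$
xz=p-r\nu(p)+\sum_{i\le m}z_iX_i(p)+O(\varepsilon^2).
$$
By (2), $d(xz)=r-\langle n(p),z'\rangle+O(\varepsilon^2)$, uniformly in $z\in K$. Hence
$$
\inf_{z\in K}d(xz)=r-h_K(p)+O(\varepsilon^2).
$$
So $x$ is lost if $r<h_K(p)-C\varepsilon^2$, and is not lost if $r>h_K(p)+C\varepsilon^2$. By (1),
$$
V(K)=(1+O(\varepsilon))\int_{\partial\Omega}\big(h_K+O(\varepsilon^2)\big)\,d\sigma
=\int_{\partial\Omega}h_K\,d\sigma+O(\varepsilon^2).\qquad\square
$$

We will apply this to $K=K_t$. The next two lemmas give the expectations of the error and of the main term.

**Lemma 2 (the error).** *For all $t>0$, $\ \mathbb E[q(K_t)\wedge1]\le Ct$.*

*Proof.* In Itô form, $dB_s=\sum_{i\le m}X_i(B_s)\,dW^i_s+b(B_s)\,ds$ with $b$ smooth. Let $T$ be the first time at which $|B|=1$. On the unit ball the coefficients are bounded. Moreover $|X_i(z)''|\le C|z|$ there for $i\le m$, because $X_i(0)''=0$. For $u\le1$, Doob's $L^2$ inequality and the Itô isometry give first
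$$
\mathbb E\sup_{s\le u\wedge T}|B_s|^2\le Cu,
$$
and then
$$
\mathbb E\sup_{s\le u\wedge T}|B''_s|^2\le C\int_0^u\mathbb E|B_{s\wedge T}|^2\,ds+Cu^2\le Cu^2 .
$$
Write $B[0,u]=\{B_s:s\le u\}$. By Cauchy–Schwarz, $\mathbb E\,q(B[0,u\wedge T])\le Cu$. If $T\le u$, then $q(B[0,T])\ge|B_T|^2=1$. So in all cases $q(B[0,u])\wedge1\le q(B[0,u\wedge T])$. It follows that
$$
\mathbb E\big[q(B[0,u])\wedge1\big]\le C(u\wedge1)\le2C(1-e^{-u}),
$$
and this holds trivially for $u>1$ as well. Since $K_t\subset B[0,S_t]$ and $S$ is independent of $B$,
$$
\mathbb E[q(K_t)\wedge1]\le2C\,\mathbb E[1-e^{-S_t}]=2C(1-e^{-t})\le2Ct.\qquad\square
$$

The last lemma is one-dimensional and essentially known (compare [1]). We include a proof.

**Lemma 3 (the rate).** *As $t\to0$, uniformly for $0\le c\le\max_{\partial\Omega}|n|$,*
$$
\mathbb E\big[(ct^{1/\alpha}M)\wedge1\big]=c\,\mu_\alpha(t)+O(t).
$$

*Proof.* Put $a=ct^{1/\alpha}$. We may assume $0<a\le1$. Then
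$$
\mathbb E[(aM)\wedge1]=a\int_0^{1/a}\mathbb P(M>r)\,dr.\tag{5}
$$
For $r>0$ and $\ell\ge0$ we have
$$
\mathbb P(Y_1>r)\le\mathbb P(M>r)\le\frac{\mathbb P(Y_1\ge r-\ell)}{\mathbb P(Y_1\ge-\ell)}.\tag{6}
$$
The upper bound is the Lévy–Ottaviani inequality. It follows from the strong Markov property at the first passage above $r$, since scaling gives $\mathbb P(Y_s\ge-\ell)\ge\mathbb P(Y_1\ge-\ell)$ for $s\le1$.

If $\alpha>1$, take $\ell=0$ and use the standard tail bound $\mathbb P(Y_1\ge r)\le Cr^{-\alpha}$. Then $\mathbb P(M>r)\le 2Cr^{-\alpha}$, so (5) equals
$$
a\,\mathbb EM+O(a^\alpha)=c\,\mu_\alpha(t)+O(t).
$$

If $\alpha=1$, then $\mathbb P(Y_1>r)=\frac1\pi\arctan\frac1r$. Taking $\ell=\sqrt r$ in (6) gives $\mathbb P(M>r)=\frac1{\pi r}+O(r^{-3/2})$ for $r\ge1$. So (5) equals
$$
\frac a\pi\log\frac1a+O(a)=c\,\mu_1(t)+\frac t\pi\,c\log\frac1c+O(t),
$$
and $c\log(1/c)$ is bounded. $\square$

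**Conclusion.** By (4) and Fubini's theorem, $|\Omega|-Q(t)=\mathbb E\,V(K_t)$. (The set of $(x,\omega)$ with $xK_t\not\subset\Omega$ is the projection of a measurable set of triples $(s,x,\omega)$, so it is measurable for the completed product measure.)

By rotation invariance of $W$, the process $\langle n(p),Z'_s\rangle=\langle n(p),W_{S_s}\rangle$ has the law of $|n(p)|\,Y$. By scaling, $h_{K_t}(p)$ therefore has the law of $|n(p)|\,t^{1/\alpha}M$. Applying Lemmas 1 and 2, then Lemma 3, and finally (3), we obtain
$$
\begin{aligned}
|\Omega|-Q(t)
&=\int_{\partial\Omega}\mathbb E\big[(|n(p)|\,t^{1/\alpha}M)\wedge1\big]\,d\sigma(p)+O(t)\\
&=\mu_\alpha(t)\int_{\partial\Omega}|n|\,d\sigma+O(t)\\
&=\mu_\alpha(t)\,|\partial\Omega|_H+O(t).
\end{aligned}
$$
Since $t=o(\mu_\alpha(t))$ for $1\le\alpha\le2$, the limit follows. $\blacksquare$
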